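\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Di}[1]{\mathcal D^{1,2}(#1)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\sA}{\mathscr A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\tr}{\mathsf t}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Av}{\operatorname{Av}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dumbbells with a thin handle]{Convergent expansions and sharp spectral gaps for dumbbells with a thin handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet eigenvalues of two chambers joined by a straight handle of section $\eps\Sigma$. For $C^2$ junctions and any bounded open set $\Sigma$, we find the leading term of every branch issuing from a limit eigenvalue of any multiplicity. If the junctions are analytic and the weight is constant near the handle, the branches are exactly the eigenvalues of a matrix given by a convergent series in $\eps$, $\eps^N\log\eps$ and exponentials $e^{-\gamma/\eps}$. Every gap then either vanishes identically or is asymptotic to $c\,\eps^a|\log\eps|^be^{-\gamma/\eps}$. In the resonant case we compute the tunnelling constant and prove that the eigenfunctions either localize or split evenly between the chambers.
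\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper concerns the Dirichlet eigenvalues of two chambers $D^-,D^+\subset\R^N$ joined by a handle of length $1$ and cross-section $\eps\Sigma$. Let $\lambda_0$ be a simple eigenvalue of $D^-\cup D^+$ whose eigenfunction $u_0$ has a zero of order one at a flat junction. Abatangelo, Felli and Terracini \cite{AFT} proved that
\begin{equation}\label{eq:AFT}
\lambda_0-\lambda_\eps\sim(\partial_\nu u_0)^2\,\fC(\Sigma)\,\eps^N\qquad\text{as }\eps\to0^+,
\end{equation}
where $\fC(\Sigma)$ is the compliance of the junction. They deduced that an eigenvalue shared by the two chambers splits at the rate $\eps^N$ if the two normal derivatives differ in modulus. Later work treated zeros of higher order and multiple eigenvalues, again at a flat junction. A leading term, however, does not give the distance between two branches which share it. Even for a symmetric dumbbell, only the logarithm of this distance seems to be known.

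We first prove the analogue of \eqref{eq:AFT} for every branch. The chambers may be curved, and nothing is assumed on the multiplicity, the order of vanishing or the regularity of $\Sigma$. We then show that, for analytic junctions, the branches are described exactly by convergent series which include all the exponentially small terms. This yields the asymptotic form of every gap, however small.

\subsection{Dumbbell domains}

Let $N\geq2$, write $x=(x_1,x')$, and put $t_-=-x_1$, $t_+=x_1-1$. Thus $(t_\pm,x')$ are local coordinates centred at the two junction points. Let $D^\pm$ be disjoint connected open sets. We assume that, in a cylinder $\mathcal N=(-r_0,1+r_0)\times\{|x'|<r_0\}$ with $r_0<1/2$,
\[
D^\pm\cap\mathcal N=\{x\in\mathcal N:\ t_\pm>g_\pm(x')\},\qquad g_\pm\in C^2,\quad g_\pm(0)=0,\quad\nabla g_\pm(0)=0,\quad |g_\pm|<r_0/2 .
\]
Let $\Sigma\subset\R^{N-1}$ be any nonempty bounded open set. For small $\eps>0$ we define
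\[
\Omega^\eps=D^-\cup\mathcal C_\eps\cup D^+,\qquad \mathcal C_\eps=\{x:\ x'\in\eps\Sigma,\ t_-\leq g_-(x'),\ t_+\leq g_+(x')\}.
\]
Let $0\leq p\in L^\infty(\R^N)$, with $p\not\equiv0$ in $D^-\cup D^+$. We assume that either the chambers are bounded, or $N\geq3$ and $p\in L^{N/2}(\R^N)$. This includes the weighted half-spaces of \cite{AFT}. We denote by $\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$ the eigenvalues of
\[
-\Delta u=\lambda pu\ \text{ in }\Omega,\qquad u\in\Di\Omega,
\]
where $\Di\Omega$ is the completion of $C_c^\infty(\Omega)$ in the Dirichlet norm. Eigenfunctions are normalized with the scalar product $\int puv$. The dumbbell is \emph{mirror symmetric} if the reflection $x_1\mapsto1-x_1$ exchanges the chambers and preserves $p$. Some results require one or both of the following assumptions.
\begin{itemize}
\item[(P)] For small $\eps$, $p$ equals a constant $p_0\geq0$ in $\Omega^\eps\cap\mathcal N$.
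\item[(A)] The functions $g_\pm$ are real analytic near $0$.
\end{itemize}
Both hold in the resonant setting of \cite{AFT}. They also hold for $p\equiv1$ and two balls joined along the line of their centres.

\subsection{Main results}

Let $\lambda_0=\lambda_{\bar k}(D^-\cup D^+)=\dots=\lambda_{\bar k+m-1}(D^-\cup D^+)$ have multiplicity $m$. Its eigenspace is $E=E^-\oplus E^+$, where $E^\pm$ consists of functions supported in $D^\pm$. We put
\[
\lambda_j^\eps=\lambda_{\bar k+j-1}(\Omega^\eps),\qquad j=1,\dots,m .
\]

We write $y=(s,y')$ for the blow-up variables and set $\widetilde D=\{s>0\}\cup(\R\times\Sigma)$. For a polynomial $f$ on $\R^{N-1}$, let $U_f\in\Di{\widetilde D}$ solve
\begin{equation}\label{eq:Uf}
\int_{\widetilde D}\nabla U_f\cdot\nabla v\,dy=\int_\Sigma f(y')\,v(0,y')\,dy'\qquad\text{for all }v\in\Di{\widetilde D}.
\end{equation}
The \emph{compliance} $\fC(f)=\int|\nabla U_f|^2$ is a positive definite quadratic form on polynomials, and $\fC(1)$ is the constant in \eqref{eq:AFT}. For a pair $f=(f^-,f^+)$ we put $\fC(f)=\fC(f^-)+\fC(f^+)$.

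Every nonzero $u\in E^\pm$ has a finite order of vanishing at its junction; see (F2) below. Let $E_{\geq k}$ be the space of those $u\in E$ whose two components vanish to order at least $k$. For such $u$, in the local coordinates, $\eps^{-k}u(\eps y)$ converges to homogeneous harmonic polynomials $\psi^\pm$, possibly zero. We set
\[
f_k(u)=\big(\partial_s\psi^-(0,\cdot),\ \partial_s\psi^+(0,\cdot)\big).
\]
The linear map $f_k$ has kernel $E_{\geq k+1}$. Let $E_k$ be the orthogonal complement of $E_{\geq k+1}$ in $E_{\geq k}$, so that $E=\bigoplus_{k\geq1}E_k$. On $E_k$ we consider the quadratic form
\begin{equation}\label{eq:ck}
\mathfrak c_k(u)=\min\Big\{\fC\big(f_k(u)-f\big):\ f\in\textstyle\sum_{i<k}f_i(E_i)\Big\}.
\end{equation}
List the pairs $(k,c)$, where $c$ is an eigenvalue of $\mathfrak c_k$ counted with multiplicity, as $(k_1,c_1),\dots,(k_m,c_m)$. The order is by increasing $k$ and, for equal $k$, by decreasing $c$.

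\begin{Theorem}\label{t:leading}
For $j=1,\dots,m$,
\[
\lim_{\eps\to0^+}\frac{\lambda_0-\lambda_j^\eps}{\eps^{N+2k_j-2}}=c_j\in(0,+\infty).
\]
\end{Theorem}

For $m=k_1=1$ this is \eqref{eq:AFT}. To go beyond the leading term, let $\nu_1<\nu_2<\cdots$ be the square roots of the distinct Dirichlet eigenvalues of $\Sigma$, and let $P_1,P_2,\dots$ be the corresponding spectral projections. Let $\Gamma$ be the set of all finite sums of the $\nu_n$, with repetitions allowed and $0$ included. A \emph{convergent expansion} is a function of small $\eps>0$ of the form
\begin{equation}\label{eq:exp}
\sum_{a,b\geq0}\ \sum_{\gamma\in\Gamma}c_{ab\gamma}\,\eps^a(\eps^N\log\eps)^b\,e^{-\gamma/\eps},\qquad\text{with}\quad\sum|c_{ab\gamma}|\,\eps_0^{a+b}e^{-\gamma/\eps_0}<\infty
\end{equation}
for some $\eps_0>0$; here $a,b$ are integers. We denote by $\sA$ the class of these functions. Those having only terms with $\gamma=0$ form the subclass $\sA_0$.

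\begin{Theorem}\label{t:exp}
Assume {\rm(P)} and {\rm(A)}. There is a real symmetric $m\times m$ matrix $H(\eps)$ with entries in $\sA$ whose eigenvalues, for all small $\eps$, are exactly $\lambda_0-\lambda_1^\eps,\dots,\lambda_0-\lambda_m^\eps$. With respect to $E=E^-\oplus E^+$,
\begin{equation}\label{eq:blocks}
H=\begin{pmatrix}H^-&0\\0&H^+\end{pmatrix}+\begin{pmatrix}O(e^{-2\nu_1/\eps})&O(e^{-\nu_1/\eps})\\O(e^{-\nu_1/\eps})&O(e^{-2\nu_1/\eps})\end{pmatrix},
\end{equation}
where $H^\pm$ has entries in $\sA_0$ and does not depend on the opposite chamber. If $g_\pm\equiv0$ and $p_0=0$, no logarithms occur.
\end{Theorem}

In particular, if $\lambda_0$ is simple, the perturbed eigenvalue is itself the sum of a convergent series \eqref{eq:exp}. For flat junctions and $p_0=0$, it differs by $O(e^{-2\nu_1/\eps})$ from a function which is real analytic at $\eps=0$.

\begin{Theorem}\label{t:gaps}
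Assume {\rm(P)} and {\rm(A)}, and let $1\leq i<j\leq m$. Then either $\lambda_i^\eps=\lambda_j^\eps$ for all small $\eps$, or
\[
\lambda_j^\eps-\lambda_i^\eps\sim c\,\eps^a|\log\eps|^b\,e^{-\gamma/\eps}
\]
with $c>0$, $a,b\in\mathbb Z$ and $\gamma\in\Gamma-\Gamma$, where $\gamma=0$ or $\gamma\geq\nu_1$. Hence the multiplicity of $\lambda_j^\eps$ is constant for small $\eps$. Moreover, its eigenspace converges in the Dirichlet norm to a subspace of $E$ as $\eps\to0^+$.
\end{Theorem}

Theorem \ref{t:gaps} is false if (P) is replaced by $p\in C^\infty$: gaps between $e^{-C/\sqrt\eps}$ and $e^{-c/\sqrt\eps}$ then occur (Remark \ref{r:smooth}).

We turn to the resonant case, in which each space $E^\pm$ is spanned by one normalized eigenfunction $u_0^\pm$. Let $k_\pm$ be its order, $\psi^\pm$ its blow-up, and $f^\pm=\partial_s\psi^\pm(0,\cdot)$. We put
\[
\kappa=\int_\Sigma P_1U_{f^-}(0,\cdot)\;P_1U_{f^+}(0,\cdot)\,dy',\qquad
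\theta_\eps=2\nu_1\kappa\,\eps^{N+k_-+k_+-2}\,e^{-\nu_1/\eps}.
\]
If $k_\pm=1$, then $f^\pm$ are nonzero constants and $\kappa=f^-f^+\|P_1U_1(0,\cdot)\|^2_{L^2(\Sigma)}$. In this case $\kappa\neq0$, because $U_1>0$ by the maximum principle.

\begin{Theorem}\label{t:reso}
Assume {\rm(P)}, $\dim E^\pm=1$ and $\kappa\neq0$. Then $\lambda_2^\eps-\lambda_1^\eps\geq(2+o(1))|\theta_\eps|$. For a mirror symmetric dumbbell,
\begin{equation}\label{eq:tunnel}
\lambda_2^\eps-\lambda_1^\eps\sim2|\theta_\eps| .
\end{equation}
If {\rm(A)} holds as well, then, with or without symmetry, one of the following occurs.
\begin{enumerate}
\item[(i)] $H^+\not\equiv H^-$. Then $\lambda_2^\eps-\lambda_1^\eps\sim|H^+-H^-|\sim c\,\eps^a|\log\eps|^b$. Up to sign and order, the two eigenfunctions converge to $u_0^+$ and $u_0^-$.
\item[(ii)] $H^+\equiv H^-$. Then \eqref{eq:tunnel} holds. Up to sign and order, the two eigenfunctions converge to $(u_0^+\pm u_0^-)/\sqrt2$.
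\end{enumerate}
\end{Theorem}

For example, for two unit discs at distance $1$ joined by a strip of width $\eps$, with $p\equiv1$, Remark \ref{r:plane} gives
\begin{equation}\label{eq:discs}
\lambda_2(\Omega^\eps)-\lambda_1(\Omega^\eps)\sim\frac{8\,j_{0,1}^2}{\pi^2e^2}\,\eps^2e^{-\pi/\eps},
\end{equation}
where $j_{0,1}$ is the first zero of the Bessel function $J_0$. For symmetric dumbbells we can also identify the exponential rate when $\kappa=0$.

\begin{Theorem}\label{t:mirror}
Assume {\rm(P)} and {\rm(A)}. Let the dumbbell be mirror symmetric, and let $\lambda_0$ be any simple eigenvalue of $D^+$. Then there are $n\geq1$, $c>0$ and $a,b\in\mathbb Z$ such that
\[
\lambda_2^\eps-\lambda_1^\eps\sim c\,\eps^a|\log\eps|^b\,e^{-\nu_n/\eps}.
\]
\end{Theorem}

\subsection{Motivations and references to the literature}

Asymptotic expansions for a thin protrusion were constructed by Gadyl'shin \cite{Gad}. Felli and Ognibene \cite{FO} extended \eqref{eq:AFT} to zeros of any order, for simple eigenvalues and star-shaped sections. The closest result to Theorem \ref{t:leading} is due to Abatangelo and Ognibene \cite{AO}, who treat multiple eigenvalues for one flat junction and a Lipschitz section. The spaces $E_k$, the forms $\fC(f)$ and the exponents $N+2k-2$ all appear there. The coefficients stated in the arXiv version of \cite{AO} omit the minimization in \eqref{eq:ck}, which is needed in general (Remark \ref{r:AO}). The analogous coefficients for small holes have already been corrected in \cite{ALM}.

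For symmetric dumbbells, Brown, Hislop and Martinez \cite{BHM} proved that $\eps\log(\lambda_2-\lambda_1)\to-\nu_1$. Duyckaerts, Grigis and Martinez \cite[Remark 6.4]{DGM} extended this to excited states when the junction avoids the nodal set. Theorem \ref{t:reso} gives the exact prefactor, and Theorem \ref{t:mirror} covers junctions on the nodal set. The scale $\eps^Ne^{-\nu_1/\eps}$ was found in \cite{AFT2} for the tail of a nonresonant eigenfunction.

Convergent expansions for singular domain perturbations go back to Lanza de Cristoforis \cite{Lan}; see \cite{CDDM} for perturbations at a conical point. We know of no earlier convergent expansion containing the exponential terms due to a handle, and of no analogue of Theorem \ref{t:gaps}. The matrix $H$ plays the role of the interaction matrix of Helffer and Sj\"ostrand \cite{HS}. Lemma \ref{l:green} uses the idea of Hadamard's variation formula, and Lemma \ref{l:matrix} is modelled on the theory of Hardy fields \cite{Ros}.

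We treat only straight handles meeting the chambers orthogonally, and we do not know whether (A) can be weakened in Theorem \ref{t:gaps}.

\section{Preliminaries, notation and technical lemmas}

We write $V^\eps=\Di{\Omega^\eps}$ and $V^0=\Di{D^-\cup D^+}\subset V^\eps$, extending functions by zero, and
\[
q_\lambda(u,v)=\int(\nabla u\cdot\nabla v-\lambda puv)\,dx .
\]
All spaces are complexified. Forms are bilinear and are identified with operators into the dual space, and a star denotes transposition. We fix a closed disc $\mathbb D$ centred at $\lambda_0$ which contains no other eigenvalue of $D^-\cup D^+$, and put $\cK=\partial\mathbb D$. Limits of operators are taken in norm, uniformly for $\lambda\in\cK$. Let $B_r^+=\{|y|<r,\ s>0\}$, and let $\cH_r=\{v\in H^1(B_r^+):v=0\text{ on }\{s=0\}\}$ with the Dirichlet norm.

We use three known facts.
\begin{itemize}
\item[(F1)] For every $n$, $\lambda_n(\Omega^\eps)\to\lambda_n(D^-\cup D^+)$; see \cite{Dan}. This follows from the minimax principle, since the form $\int puv$ is compact and weak limits of elements of $V^\eps$ lie in $V^0$.
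\item[(F2)] Let $u\not\equiv0$ solve $-\Delta u=hu$, with $h$ bounded, above a $C^2$ graph tangent to $\{s=0\}$ at $0$. Suppose that $u$ vanishes on the graph, and extend it by zero. Then there is an integer $k\geq1$ such that $\eps^{-k}u(\eps y)\to\psi\mathbf 1_{\{s>0\}}$ in $H^1_{\rm loc}(\R^N)$. Here $\psi\not\equiv0$ is a homogeneous harmonic polynomial of degree $k$ vanishing on $\{s=0\}$. This is a special case of the main theorem of \cite{FF}.
\item[(F3)] Let $v\in\cH_{1/2}$ solve $-\operatorname{div}(\mathbf A\nabla v)=hv$ in $B_{1/2}^+$. Suppose that $\mathbf A$ and $h$ are holomorphic and bounded in a complex neighbourhood of $\overline{B_{1/2}}$, with $|\mathbf A-I|\leq1/2$. Then $v$ extends holomorphically to a ball of $\mathbb C^N$ centred at $0$, where $|v|\leq C\|v\|_{\cH_{1/2}}$. The ball and $C$ depend only on the neighbourhood and on the bounds. This is the analytic regularity estimate of Morrey and Nirenberg \cite{MN}.
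\end{itemize}

\subsection{Convergent expansions}

We also use \eqref{eq:exp} with coefficients in a Banach space, typically a space of continuous operator-valued functions of $\lambda\in\cK$. A \emph{monomial} is a function $\eps^a|\log\eps|^be^{-\gamma/\eps}$ with $a,b\in\mathbb Z$ and $\gamma\in\Gamma-\Gamma$. The ratio of two distinct monomials tends to $0$ or to $+\infty$.

\begin{Lemma}\label{l:algebra}
Convergent expansions are stable under products and under substitution into convergent power series centred at their constant term. Every nonzero scalar expansion is asymptotic to a nonzero multiple of a monomial.
\end{Lemma}

\begin{proof}
The second sum in \eqref{eq:exp} is a submultiplicative norm. By dominated convergence, the norm of the nonconstant part tends to $0$ as $\eps_0\to0$. This proves the first claim.

The set $\Gamma$ is locally finite. Among the nonzero terms, choose the least $\gamma$, then the least $a+Nb$, then the largest $b$. The terms with larger $\gamma$ add up to $O(e^{-\gamma'/\eps})$ for some $\gamma'>\gamma$. Since $\eps^N|\log\eps|\leq\eps$, the terms with the chosen $\gamma$ and $a+b>n$ add up to $O(\eps^{n+1}e^{-\gamma/\eps})$. For large $n$ these are negligible. The chosen term dominates the finitely many others.
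\end{proof}

\begin{Lemma}\label{l:matrix}
Let $H$ be a real symmetric matrix with entries in $\sA$ and eigenvalues $h_1\geq\dots\geq h_m$. For $i<j$, the gap $h_i-h_j$ either vanishes for all small $\eps$ or is asymptotic to a positive multiple of a monomial. If the entries lie in $\sA_0$, this monomial has $\gamma=0$. The spectral projections of $H$ converge as $\eps\to0^+$.
\end{Lemma}

\begin{proof}
By Lemma \ref{l:algebra}, the real germs in $\sA$ form an integral domain. Its field of fractions $\mathbb K$ contains the monomials, and each nonzero element of $\mathbb K$ is asymptotic to a multiple of one of them.

A bounded continuous germ which is algebraic over $\mathbb K$ has a limit. To see this, divide its equation by the asymptotically largest coefficient. The coefficients then converge to those of a nonzero real polynomial. The limit points of the germ are roots of this polynomial and form a connected set, so there is only one.

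The numbers $|h_i-h_j|$ are the singular values $\sigma_1\geq\sigma_2\geq\cdots$ of $H\otimes I-I\otimes H$. The minors of this matrix lie in $\sA$, so its rank $r$ is constant for small $\eps$. By the Cauchy--Binet formula, the sum of the squares of its $n\times n$ minors is the $n$-th elementary symmetric function of the $\sigma_l^2$. This function is comparable to $(\sigma_1\cdots\sigma_n)^2$. Hence, for $n\leq r$, the product $\sigma_1\cdots\sigma_n$ is comparable to the leading monomial of some minor. Taking quotients, $\sigma_n$ is comparable to a monomial $\mathfrak m_n$, which has $\gamma=0$ if the entries lie in $\sA_0$. The germ $\sigma_n/\mathfrak m_n$ is continuous and algebraic over $\mathbb K$, so it has a limit, which is positive.

For each $\eps$, the gap $h_i-h_j$ is either $0$ or one of $\sigma_1,\dots,\sigma_r$. Those $\sigma_n$ which are not asymptotic to each other do not meet for small $\eps$, and none of them vanishes. The statement on gaps follows by continuity.

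Finally, the projection associated with $h_j$ is $\prod_i(H-h_i)/(h_j-h_i)$, where the product is over the other distinct eigenvalues. In the finite-dimensional $\mathbb K$-algebra of germs $\mathbb K[h_1,\dots,h_m]$, the denominators are not zero divisors, so they are invertible. Thus the entries of the projection are bounded, continuous and algebraic over $\mathbb K$, and they converge.
\end{proof}

\subsection{Blow-up analysis of the Green operator}

We work at one junction, in its local coordinates, and drop the sign $\pm$. Let $\chi(s)=\min\{1,(1+s)^+\}$ and
\[
\Theta_\eps(s,y')=\big(\eps s+\chi(s)g(\eps y'),\ \eps y'\big),\qquad\rho_\eps u=\eps^{(N-2)/2}\,u\circ\Theta_\eps .
\]
On bounded parts of $\widetilde D$, for small $\eps$, the map $\Theta_\eps$ is bi-Lipschitz. It sends $\{s>0\}$ into the chamber and $\{s\leq0\}$ into the handle. Under $\rho_\eps$, the form $q_\lambda$ becomes
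\[
q_\lambda^\eps(v,w)=\int\big(\mathbf A_\eps\nabla v\cdot\nabla w-\eps^2\lambda p_\eps vw\big)\,dy,
\]
where $J=\eps^{-1}D\Theta_\eps$, $\mathbf A_\eps=(\det J)J^{-1}J^{-T}$ and $p_\eps=(\det J)\,p\circ\Theta_\eps$. On bounded sets, $\mathbf A_\eps\to I$ uniformly and $p_\eps$ is bounded. Under (P) and (A), both are holomorphic in $\eps$ near $0$, with values in $L^\infty$ of any bounded set. On $\{s>0\}$ we then have $p_\eps=p_0$ and $\mathbf A_\eps(y)=\mathbf A(\eps y)$, with $\mathbf A$ analytic.

Fix $R$ with $(0,1)\times\Sigma\subset B_R^+$. Let $\mathcal R(\lambda)$ be the inverse of $q_\lambda$ on $\Di D$, and regard $\rho_\eps$ as a map from $\Di D$ onto $\cH_R$. We define
\[
G_\eps(\lambda)=\rho_\eps\mathcal R(\lambda)\rho_\eps^*:\ \cH_R^*\to\cH_R .
\]
Let $G_0$ be the analogous operator for the Dirichlet form of the half-space, with restriction to $B_R^+$ in place of $\rho_\eps$.

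\begin{Lemma}\label{l:green}
{\rm(i)} $G_\eps(\lambda)\to G_0$.

{\rm(ii)} Under {\rm(P)} and {\rm(A)}, $G_\eps=G'(\eps)+\eps^N\log\eps\;G''(\eps)$, where $G'$ and $G''$ are power series in $\eps$ converging uniformly for $\lambda\in\cK$. If $g\equiv0$ and $p_0=0$, then $G''=0$.
\end{Lemma}

\begin{proof}
(i) The operators $\rho_\eps$ are uniformly bounded and tend strongly to $0$. Since $\mathcal R(0)p$ is compact,
\[
G_\eps(\lambda)-G_\eps(0)=\lambda\,\rho_\eps\mathcal R(0)p\,\mathcal R(\lambda)\rho_\eps^*\to0 .
\]
The inverse of $G_\eps(0)$ is the form $\mathcal E_\eps(v)=\min\{\int|\nabla u|^2:\rho_\eps u=v\}$. Likewise, $G_0^{-1}$ is the least energy $\mathcal E_0(v)$ of an extension of $v$ to the half-space. For $T>R$, let $\mathcal E_T^{D}(v)$ and $\mathcal E_T^{F}(v)$ be the least energies of extensions in $\cH_T$, with zero and with free data on $\{|y|=T\}$ respectively. Since $\mathbf A_\eps\to I$,
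\[
(1-o(1))\,\mathcal E_T^F\leq\mathcal E_\eps\leq(1+o(1))\,\mathcal E_T^D .
\]
Expand the trace of $v$ on $\{|y|=R\}$ in odd spherical harmonics. For the degree $k\geq1$, put $n=k+N-2$ and $\tau=(R/T)^{n+k}$. The contributions of $\{|y|>R\}$ to $\mathcal E_T^D$ and $\mathcal E_T^F$ are the contribution to $\mathcal E_0$ multiplied by
\[
\frac{1+k\tau/n}{1-\tau}\qquad\text{and}\qquad\frac{1-\tau}{1+n\tau/k}.
\]
Both factors tend to $1$ as $T\to\infty$, uniformly in $k$. This proves (i).

(ii) For $0<\delta\leq1/(2R)$, let $\mathsf D_\delta v=\delta^{(N-2)/2}v(\delta\,\cdot)$, a map from $\cH_{1/2}$ to $\cH_R$. On $\{s>0\}$ we have $\rho_\eps=\mathsf D_{\eps/r}\rho_r$. Fix $r_1>0$ so small that, for complex $|r|\leq2r_1$ and $\lambda\in\cK$, the form $q_\lambda^r$ is coercive on $H_0^1(B_2^+)$ and satisfies the hypotheses of (F3) uniformly. All objects below are continuous in $\lambda$, with uniform bounds.

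\smallskip\noindent\textbf{Step 1:} regular kernels. Call $v\in\cH_{1/2}$ an \emph{$r$-solution} if $q_\lambda^r(v,\cdot)=0$ on $H_0^1(B_{1/2}^+)$. The projection $\Pi^r$ onto the $r$-solutions along $H_0^1(B_{1/2}^+)$ is holomorphic in $r$. By (F3), there is $T>2R$ such that $\mathsf T(r,\delta)v=(\Pi^rv)(\delta\,\cdot)$ defines a bounded family in $\mathcal L(\cH_{1/2},\cH_R)$ for $|r|<2r_1$, $|\delta|<2/T$. This family is holomorphic in $\delta$ and vanishes at $\delta=0$. It is holomorphic in $r$ for real $\delta>0$, hence jointly holomorphic by Vitali's theorem.

Suppose that $K:\cH_{1/2}^*\to\cH_{1/2}$ is symmetric and takes values in the $r$-solutions. Then $K=\Pi^rK(\Pi^r)^*$, and so
\begin{equation}\label{eq:regular}
\mathsf D_\delta K\mathsf D_\delta^*=\delta^{N-2}\,\mathsf T(r,\delta)\,K\,\mathsf T(r,\delta)^* .
\end{equation}

\smallskip\noindent\textbf{Step 2:} variation of the radius. For $\tau$ near $1$, let $\mathsf N(r,\tau):\cH_{1/2}^*\to\cH_{1/2}$ be the inverse of $q_\lambda^r$ on $H_0^1(B_\tau^+)$, composed with the restriction to $B_{1/2}^+$ and with the transpose of this restriction. Pull back by $y\mapsto\big(1+(\tau-1)(2|y|-1)^+\big)y$, which maps $B_1^+$ onto $B_\tau^+$ and fixes $B_{1/2}^+$. This shows that $\mathsf N$ is holomorphic in $(r,\tau)$.

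The operator $K(r)=\partial_\tau\mathsf N(r,1)$ is symmetric. It takes values in the $r$-solutions, because the equation solved by $\mathsf N(r,\tau)f$ in $B_{1/2}^+$ does not depend on $\tau$. By \eqref{eq:regular} and Cauchy's estimates,
\begin{equation}\label{eq:Knk}
\mathsf D_\delta K(r)\mathsf D_\delta^*=\sum_{n\geq0,\ k\geq N}K_{nk}\,r^n\delta^k,\qquad\|K_{nk}\|\leq C(2r_1)^{-n}(T/2)^k .
\end{equation}

\smallskip\noindent\textbf{Step 3:} integration over the scales. For real $r\in[T\eps,r_1]$, define $G_{\eps,r}$ like $G_\eps$, with $D$ replaced by $\Theta_r(B_1^+)$. By scaling, $G_{\eps,\tau r}=\mathsf D_{\eps/r}\mathsf N(r,\tau)\mathsf D_{\eps/r}^*$. Therefore
\[
G_\eps=G_{\eps,T\eps}+(G_\eps-G_{\eps,r_1})+\int_{T\eps}^{r_1}\mathsf D_{\eps/r}K(r)\mathsf D_{\eps/r}^*\,\frac{dr}r .
\]
The first term equals $\mathsf D_{1/T}\mathsf N(T\eps,1)\mathsf D_{1/T}^*$, which is holomorphic in $\eps$. The second is holomorphic by \eqref{eq:regular}, applied with $r=r_1$, $\delta=\eps/r_1$ and $K=\rho_{r_1}\mathcal R(\lambda)\rho_{r_1}^*-\mathsf N(r_1,1)$; here $\rho_{r_1}$ takes values in $\cH_{1/2}$. By \eqref{eq:Knk}, the integral equals
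\[
\sum_{n\neq k}K_{nk}\,\frac{\eps^kr_1^{n-k}-\eps^nT^{n-k}}{n-k}+\log\frac{r_1}{T\eps}\ \sum_{n\geq N}K_{nn}\,\eps^n .
\]
With $\xi=T|\eps|/(2r_1)$, these series are dominated by $C\sum_{n,k}(2^{-n}\xi^k+2^{-k}\xi^n)$, which converges for $\xi<1$. Finally, if $g\equiv0$ and $p_0=0$, nothing in \eqref{eq:Knk} depends on $r$, so $K_{nn}=0$ for $n\geq N$.
\end{proof}

\subsection{Reduction to the junctions}

Let $L$ be the positive Dirichlet Laplacian on $\Sigma$, and let $X$ be the domain of $L^{1/4}$. Put $Z=(-1,0)\times\Sigma$. Let $Y$ be the space of restrictions to $Z$ of functions in $H_0^1(\R\times\Sigma)$, with the Dirichlet norm. Expansion in the eigenfunctions of $L$ shows that $\tr w=w(-1,\cdot)$ maps $Y$ continuously onto $X$. For $w\in Y$, let $\mathsf Ew$ be equal to $w$ in $Z$, to $(1-s)w(-s,y')$ in $(0,1)\times\Sigma$, and to $0$ in the rest of $\{s>0\}$.

The middle part of the handle is $M_\eps=(\eps,1-\eps)\times\eps\Sigma$, and its rescaled length is $\ell=1/\eps-2$. For small $\eps$ and $\lambda\in\mathbb D$, the form $q_\lambda$ is coercive on $H_0^1(M_\eps)$. Hence rescaled data in $X^2$ on the two ends determine a solution in $M_\eps$ vanishing on the lateral boundary. Let $\mathcal T_\eps(\lambda)$ be its $q_\lambda$-energy, regarded as a form on $X^2$.

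Under (P), put $\beta=(L-\eps^2\lambda p_0)^{1/2}$ and $Q=e^{-\ell\beta}$. Separation of variables gives $\beta\coth(\ell\beta)$ on the diagonal of $\mathcal T_\eps$ and $-\beta/\sinh(\ell\beta)$ off the diagonal. Equivalently,
\begin{equation}\label{eq:tube}
\mathcal T_\eps=\diag(\beta,\beta)+\cI,\qquad\cI=2\beta(1-Q^2)^{-1}\begin{pmatrix}Q^2&-Q\\-Q&Q^2\end{pmatrix}.
\end{equation}
Without (P), we put $\beta=L^{1/2}$ and define $\cI$ by the first identity. Then $\cI=O(\eps^2)$: by Poincar\'e's inequality in $\Sigma$, the term containing $\lambda$ changes the rescaled form on $M_\eps$ by $O(\eps^2)$.

For $w=(w_-,w_+)\in Y^2$, let $\tilde w\in V^\eps$ be defined as follows. At the two junctions, $\rho_\eps^\pm\tilde w=\mathsf Ew_\pm$. In $M_\eps$ it is the solution with data $\tr w$, and elsewhere it vanishes. Then
\begin{equation}\label{eq:split}
V^\eps=V^0\oplus H_0^1(M_\eps)\oplus\{\tilde w:w\in Y^2\},
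\end{equation}
and the last component of $u$ is given by $w_\pm=\rho_\eps^\pm u|_Z$. No regularity of $\Sigma$ is needed here. Indeed, for a test function $u$, subtract the extension of $w_\pm$ obtained by reflection and cut-off at both ends of $Z$. The remainder is Lipschitz and vanishes on the two copies of $Z$, so it belongs to $V^0\oplus H_0^1(M_\eps)$. The general case follows by density.

For $\lambda\in\mathbb D\setminus\{\lambda_0\}$, the form $q_\lambda$ is invertible on the first two summands of \eqref{eq:split}. Its Schur complement on $Y^2$ is
\begin{equation}\label{eq:S}
\begin{gathered}
S_\eps(\lambda)=\diag(S_\eps^-,S_\eps^+)+\tr^*\cI\,\tr,\\
S_\eps^\pm(w,w')=q_\lambda^\eps(\mathsf Ew,\mathsf Ew')-\langle\mathsf f_\eps w,G_\eps\mathsf f_\eps w'\rangle+\langle\beta\,\tr w,\tr w'\rangle .
\end{gathered}
\end{equation}
Here $\mathsf f_\eps w\in\cH_R^*$ is the functional $q_\lambda^\eps(\mathsf Ew,\cdot)$ on $B_R^+$, and all objects refer to the junction $\pm$. In particular, $\lambda$ is an eigenvalue of $\Omega^\eps$ if and only if $S_\eps(\lambda)$ has a nontrivial kernel.

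By Lemma \ref{l:green}(i), $S_\eps^\pm\to S_0$, where $S_0$ is given by the same formula for the Dirichlet form of $\widetilde D$. That is,
\[
S_0(w,w)=\min\Big\{\int_{\widetilde D}|\nabla v|^2:\ v\in\Di{\widetilde D},\ v|_Z=w\Big\}\geq\|w\|_Y^2\qquad\text{for real }w .
\]
Hence $S_\eps^{-1}\to\diag(S_0^{-1},S_0^{-1})$ on $\cK$. For a polynomial $f$, let $\phi_f(w)=\int_\Sigma f\,w(0,\cdot)$. By \eqref{eq:Uf},
\begin{equation}\label{eq:S0}
S_0^{-1}\phi_f=U_f|_Z,\qquad\langle\phi_f,S_0^{-1}\phi_f\rangle=\fC(f).
\end{equation}
We use the same notation for pairs of polynomials.

Let $u_1,\dots,u_m$ be a real orthonormal basis of $E$. The functional $F_i=-q_{\lambda_0}(u_i,\cdot)$ vanishes on the first two summands of \eqref{eq:split}. On the third it is given by
\[
\phi_i(w)=-\sum_\pm q_{\lambda_0}^\eps(\rho_\eps^\pm u_i,\mathsf Ew_\pm).
\]
If $u_i\in E_{\geq k}$, then (F2) gives $\eps^{-(N-2)/2-k}\rho_\eps^\pm u_i\to\psi^\pm$ in $\cH_R$. Integrating by parts, we obtain
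\begin{equation}\label{eq:flux}
\eps^{-(N-2)/2-k}\,\phi_i\to\phi_{f_k(u_i)}\qquad\text{in }(Y^2)^* .
\end{equation}
Let $\Av$ denote the mean value over the circle $\cK$, and define
\begin{equation}\label{eq:H}
\begin{gathered}
W_{ij}(\lambda)=\langle\phi_i,S_\eps(\lambda)^{-1}\phi_j\rangle,\qquad
\mathsf M_0=I+\Av\frac{W}{\lambda_0-\lambda},\qquad\mathsf M_1=\Av W,\\
H=\mathsf M_0^{-1/2}\,\mathsf M_1\,\mathsf M_0^{-1/2}.
\end{gathered}
\end{equation}
These last three matrices are real and symmetric, and $\mathsf M_0\to I$ by \eqref{eq:flux}.

\begin{Proposition}\label{p:H}
Let $u_1^\eps,\dots,u_m^\eps$ be real orthonormal eigenfunctions for $\lambda_1^\eps,\dots,\lambda_m^\eps$. For small $\eps$ there is an orthogonal matrix $\mathsf O$ such that
\[
H=\mathsf O\,\diag(\lambda_0-\lambda_j^\eps)\,\mathsf O^T,\qquad\Big\|u_j^\eps-\sum_i\mathsf O_{ij}u_i\Big\|_{V^\eps}\to0 .
\]
\end{Proposition}

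\begin{proof}
Let $\lambda\in\cK$, put $z=\lambda_0-\lambda$, and let $\mathcal R_\eps$ be the inverse of $q_\lambda$ on $V^\eps$. We compute $r_{ij}=\int p\,u_j\,\mathcal R_\eps(pu_i)$ in two ways.

Since $q_\lambda(u_i,v)=z\int pu_iv-F_i(v)$, we have $\mathcal R_\eps(pu_i)=(u_i+\mathcal R_\eps F_i)/z$. Applying this identity twice and using $F_i(u_j)=0$, we get
\[
r_{ij}=\frac{\delta_{ij}}z+\frac{F_j(\mathcal R_\eps F_i)}{z^2}=\frac{\delta_{ij}}z+\frac{W_{ij}}{z^2}.
\]
The last equality holds because $F_i$ and $F_j$ vanish on the eliminated summands. Thus $\mathsf M_0=\Av(zr)$ and $\mathsf M_1=\Av(z^2r)$.

On the other hand, by (F1) and the spectral theorem,
\[
r_{ij}=\sum_{n=1}^m\frac{C_{in}C_{jn}}{\lambda_n^\eps-\lambda}+(\text{a function holomorphic in }\mathbb D),\qquad C_{in}=\int pu_iu_n^\eps .
\]
By the residue theorem, $\mathsf M_0=CC^T$ and $\mathsf M_1=C\diag(\lambda_0-\lambda_j^\eps)C^T$. Hence $\mathsf O=\mathsf M_0^{-1/2}C$ is orthogonal and diagonalizes $H$, and $C-\mathsf O\to0$. Finally,
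\[
\Big\|u_j^\eps-\sum_iC_{ij}u_i\Big\|_{V^\eps}^2=\lambda_j^\eps-(2\lambda_j^\eps-\lambda_0)\sum_iC_{ij}^2\to0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:leading}}

We use the following consequence of the minimax principle. If $M_\eps'$ is a positive definite matrix and $T_\eps\to I$, then the ordered eigenvalues of $T_\eps M_\eps'T_\eps^T$ are $1+o(1)$ times those of $M_\eps'$.

Choose the basis with $u_i\in E_{k_i}$, and let $\mathsf G$ be the Gram matrix of the pairs $f_{k_i}(u_i)$ with respect to $\fC$. Each $f_k$ is injective on $E_k$, and its values are homogeneous of degree $k-1$. The pairs are therefore linearly independent, and $\mathsf G$ is positive definite. With $\Lambda=\diag(\eps^{k_i})$, formulas \eqref{eq:S0} and \eqref{eq:flux} give
\[
\mathsf M_1=\eps^{N-2}\Lambda\big(\mathsf G+o(1)\big)\Lambda .
\]
As forms, $\mathsf G+o(1)$ lies between $(1-o(1))\mathsf G$ and $(1+o(1))\mathsf G$. Also $\mathsf M_0\to I$. Hence the eigenvalues of $H$ are $1+o(1)$ times those of $\eps^{N-2}\Lambda\mathsf G\Lambda$.

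Gram--Schmidt orthogonalization by blocks, in order of increasing $k$, gives $\mathsf G=\mathsf L\mathsf G'\mathsf L^T$. Here $\mathsf L$ is block lower triangular with identity diagonal blocks, and $\mathsf G'$ is block diagonal. By \eqref{eq:ck}, the blocks of $\mathsf G'$ are the matrices of the forms $\mathfrak c_k$, which are therefore positive definite. Now
\[
\Lambda\mathsf G\Lambda=(\Lambda\mathsf L\Lambda^{-1})\,(\Lambda\mathsf G'\Lambda)\,(\Lambda\mathsf L\Lambda^{-1})^T .
\]
We have $\Lambda\mathsf L\Lambda^{-1}\to I$, since its nonzero off-diagonal entries are $\eps^{k_i-k_j}\mathsf L_{ij}$ with $k_i>k_j$. For small $\eps$, the eigenvalues of $\Lambda\mathsf G'\Lambda$ in decreasing order are $c_j\eps^{2k_j}$. The conclusion follows from Proposition \ref{p:H}.\qed

\begin{remark}\label{r:AO}
The same proof applies to a single chamber with a tube closed at $x_1=0$, as in \cite{AO}. There is then one junction, and the form of the remaining part of the tube again tends to $L^{1/2}$.

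The minimization in \eqref{eq:ck} cannot be omitted, as it is in \cite[Theorem 1.6, arXiv version]{AO}. Take a square of side $\pi$, with $p\equiv1$ and $\lambda_0=5$. Attach the tube at the midpoint of a side, with $\Sigma=(a-1,a+1)$ and $0<a<1$. Then $E_1$ and $E_2$ are lines, whose images under $f_1$ and $f_2$ are spanned by $1$ and by $y'$. By parity about the centre of $\Sigma$, the polynomials $1$ and $y'-a$ are $\fC$-orthogonal. Therefore
\[
\min_c\fC(y'-c)=\fC(y')-a^2\fC(1)<\fC(y').
\]
\end{remark}

\section{Convergent expansions for eigenvalues and gaps}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Choose a basis of $E^-$ followed by a basis of $E^+$, and let $H$ be given by \eqref{eq:H}. By Proposition \ref{p:H}, it has the required eigenvalues. We show that it is a convergent expansion.

The operator $\beta=L^{1/2}(1-\eps^2\lambda p_0L^{-1})^{1/2}$ is a power series in $\eps$ with values in $\mathcal L(X,X^*)$. Moreover, $\ell(L^{1/2}-\beta)$ is a power series with values in $\mathcal L(X)$ which vanishes at $\eps=0$. We write
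\begin{equation}\label{eq:Q}
Q=\exp\big(\ell(L^{1/2}-\beta)\big)\sum_{n\geq1}e^{2\nu_n}e^{-\nu_n/\eps}P_n .
\end{equation}
Comparing $\Sigma$ with a cube gives $\nu_n\geq c\,n^{1/(N-1)}$. Hence $\sum_ne^{2\nu_n-\nu_n/\eps_0}<\infty$ for $\eps_0<1/2$, and $Q$ is a convergent expansion with zero constant term. By \eqref{eq:tube} and Lemma \ref{l:algebra}, so is $\cI$.

By Lemma \ref{l:green}(ii) and \eqref{eq:S}, the forms $S_\eps^\pm$ are convergent expansions without exponentials, with constant term $S_0$. It follows that $S_\eps^{-1}$ is a convergent expansion, with coefficients continuous on $\cK$. By (F3), $\eps^{-(N-2)/2}\phi_i$ is a convergent power series in $\eps$. Hence $W$, $\mathsf M_0$, $\mathsf M_1$ and $H$ are convergent expansions. Logarithms enter only through $G''$.

Let $S_d=\diag(S_\eps^-,S_\eps^+)$. Then
\begin{equation}\label{eq:neumann}
S_\eps^{-1}=S_d^{-1}-S_d^{-1}\tr^*\cI\,\tr\,S_d^{-1}+O(e^{-2\nu_1/\eps}).
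\end{equation}
The diagonal entries of $\cI$ are $O(e^{-2\nu_1/\eps})$ and the others are $O(e^{-\nu_1/\eps})$. Thus $\mathsf M_0$ and $\mathsf M_1$ have the structure \eqref{eq:blocks}, with principal parts computed from $S_d$. This structure is preserved by products and by the power series defining $\mathsf M_0^{-1/2}$. We obtain \eqref{eq:blocks}, where $H^\pm$ is given by \eqref{eq:H} with $E^\pm$ and $S_\eps^\pm$ in place of $E$ and $S_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gaps}]
Lemma \ref{l:matrix}, applied to $H$, gives the alternative for the gaps. By \eqref{eq:blocks}, each gap of $H$ differs by $O(e^{-\nu_1/\eps})$ from the corresponding gap of $\diag(H^-,H^+)$. By Lemma \ref{l:matrix} again, the latter either vanishes or is asymptotic to a multiple of a monomial with $\gamma=0$. In the first case the gap of $H$ vanishes or has $\gamma\geq\nu_1$. In the second it has $\gamma=0$.

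The spectral projections of $H$ converge by Lemma \ref{l:matrix}. The columns of $\mathsf O$ are eigenvectors of $H$, so Proposition \ref{p:H} yields the convergence of the eigenspaces.
\end{proof}

\section{The resonant case}

In this section $m=2$ and the basis of $E$ is $u_0^-,u_0^+$. We denote the corresponding functionals by $\phi_-,\phi_+$; each acts on its own copy of $Y$. In the mirror symmetric case we take $u_0^-$ to be the reflection of $u_0^+$.

\begin{proof}[Proof of Theorem \ref{t:reso}]
Formulas \eqref{eq:Q} and \eqref{eq:neumann} use only (P). The first gives $Q=e^{-\nu_1\ell}(P_1+o(1))$, so the off-diagonal entry of $\cI$ is $-2\nu_1e^{-\nu_1\ell}(P_1+o(1))$. By \eqref{eq:neumann},
\[
W_{12}=2\nu_1e^{-\nu_1\ell}\Big(\big\langle P_1\tr(S_\eps^-)^{-1}\phi_-,\ \tr(S_\eps^+)^{-1}\phi_+\big\rangle+o\big(\|\phi_-\|\,\|\phi_+\|\big)\Big).
\]
By \eqref{eq:S0} and \eqref{eq:flux}, $\eps^{-(N-2)/2-k_\pm}(S_\eps^\pm)^{-1}\phi_\pm\to U_{f^\pm}|_Z$. Since $U_f$ is harmonic with finite energy in the half-cylinder, $P_1\tr U_f=e^{-\nu_1}P_1U_f(0,\cdot)$. Recalling that $\ell=1/\eps-2$, we find $W_{12}=\theta_\eps(1+o(1))$ uniformly on $\cK$.

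It follows that $(\mathsf M_1)_{12}\sim\theta_\eps$, and that the off-diagonal entries of $\mathsf M_0$ and $\mathsf M_0^{-1/2}$ are $O(\theta_\eps)$. Since $\mathsf M_1\to0$ and $\mathsf M_0\to I$, we get $H_{12}\sim\theta_\eps$. By Proposition \ref{p:H},
\[
(\lambda_2^\eps-\lambda_1^\eps)^2=(H_{11}-H_{22})^2+4H_{12}^2 .
\]
This gives the lower bound. Mirror symmetry forces $H_{11}=H_{22}$, which gives \eqref{eq:tunnel}.

Now assume (A). By \eqref{eq:blocks}, $H_{11}-H_{22}=H^--H^++O(e^{-2\nu_1/\eps})$. If $H^+\not\equiv H^-$, Lemma \ref{l:algebra} gives $|H^+-H^-|\sim c\,\eps^a|\log\eps|^b$, so $H_{12}=o(H_{11}-H_{22})$. The eigenvectors of $H$ then tend, up to sign, to the coordinate vectors. If $H^+\equiv H^-$, then $H_{11}-H_{22}=o(H_{12})$, and they tend, up to sign, to $(1,\pm1)/\sqrt2$. Both conclusions follow from Proposition \ref{p:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mirror}]
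By symmetry, $S_\eps^-=S_\eps^+$ and $\phi_-=\phi_+=:\phi$. On even pairs $(w,w)$ and odd pairs $(w,-w)$, the operator $S_\eps$ acts as $S_\eps^++\tr^*\cI^\sigma\tr$, with $\sigma=\rm e$ and $\sigma=\rm o$ respectively, where
\[
\cI^{\rm e}=-2\beta Q(1+Q)^{-1},\qquad\cI^{\rm o}=2\beta Q(1-Q)^{-1}.
\]
The polar part of $\mathcal R(\lambda)$ in $\mathbb D$ is $u_0^+\otimes u_0^+/(\lambda_0-\lambda)$. Also, $\langle\mathsf f_\eps w,\rho_\eps u_0^+\rangle=-\phi(w)$ at $\lambda=\lambda_0$. By \eqref{eq:S}, the operator
\[
\widehat S(\lambda)=S_\eps^+(\lambda)+\frac{\phi\otimes\phi}{\lambda_0-\lambda}
\]
is therefore holomorphic in $\mathbb D$. By the maximum principle, it tends to $S_0$ uniformly in $\mathbb D$. By Cauchy's formula, near $\lambda_0$ it is a convergent power series in $\lambda-\lambda_0$, $\eps$ and $\eps^N\log\eps$. Put
\[
\mu(\lambda)=\langle\phi,\widehat S^{-1}\phi\rangle,\qquad\mu^\sigma(\lambda)=\big\langle\phi,(\widehat S+\tr^*\cI^\sigma\tr)^{-1}\phi\big\rangle .
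\]
These functions are positive for real $\lambda$. Near $\lambda_0$ they tend to $0$ together with their derivatives in $\lambda$. Hence the equations
\[
\lambda_0-h=\mu(h),\qquad\lambda_0-\lambda^\sigma=\mu^\sigma(\lambda^\sigma)
\]
have real solutions smaller than $\lambda_0$ and tending to it. At $\lambda^\sigma$, the operator $S_\eps^++\tr^*\cI^\sigma\tr$ annihilates $(\widehat S+\tr^*\cI^\sigma\tr)^{-1}\phi\neq0$. This yields an even and an odd eigenfunction, so $\{\lambda^{\rm e},\lambda^{\rm o}\}=\{\lambda_1^\eps,\lambda_2^\eps\}$.

Let $w=\widehat S(h)^{-1}\phi$ and $\omega=\tr w$. By the analytic implicit function theorem, $h$ and $\eps^{-(N-2)/2}\omega$ are convergent expansions without exponentials. We claim that $\omega\neq0$. Indeed, $S_\eps^+(h)w=0$. If $\omega=0$, then $(w,w)$ lies in the kernel of $S_\eps(h)$, and the corresponding eigenfunction vanishes in $M_\eps$. This contradicts unique continuation in the connected set $\Omega^\eps$.

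Let $n$ be the least index such that $P_n\omega$ does not vanish identically in $\eps$. By Lemma \ref{l:algebra}, $\|P_n\omega\|_{L^2}^2\sim c\,\eps^a|\log\eps|^b$. The operators $\cI^\sigma$ commute with the spectral projections of $L$. Therefore, at $\lambda=h$, we have $\|\cI^\sigma\omega\|_{X^*}=O(e^{-\nu_n/\eps})$ and
\[
\langle\cI^{\rm o}\omega,\omega\rangle\sim-\langle\cI^{\rm e}\omega,\omega\rangle\sim2\nu_ne^{-\nu_n\ell}\|P_n\omega\|_{L^2}^2 .
\]
The resolvent identity gives
\[
\mu^\sigma(h)-\mu(h)=-\langle\cI^\sigma\omega,\omega\rangle+O\big(\|\cI^\sigma\omega\|_{X^*}^2\big).
\]
Since $\partial_\lambda\mu^\sigma=o(1)$, we deduce that $\lambda^\sigma-h\sim\langle\cI^\sigma\omega,\omega\rangle$. Hence
\[
\lambda^{\rm o}-\lambda^{\rm e}\sim4\nu_ne^{2\nu_n}\|P_n\omega\|_{L^2}^2\,e^{-\nu_n/\eps},
\]
which proves the theorem.
\end{proof}

The case $n>1$ does occur. For instance, suppose that a planar dumbbell with $\Sigma$ an interval is also symmetric about its axis, and that $u_0^+$ is odd in $x_2$. Then $\omega$ is odd, so $P_1\omega\equiv0$.

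\begin{remark}\label{r:plane}
Let $N=2$ and $\Sigma=(-\frac12,\frac12)$, so that $\nu_1=\pi$. The Schwarz--Christoffel map
\[
y'+is=\tfrac1\pi\big(\sqrt{\zeta^2-1}+\arcsin(1/\zeta)\big)
\]
sends the upper half-plane onto $\widetilde D$, and $U_1=\frac1\pi\operatorname{Im}\zeta-s^+$. For $\zeta=i\eta$ with $\eta\to0^+$, we have $\pi s=1-\log(2/\eta)+o(1)$. Thus $U_1(s,0)\sim\frac2{\pi e}e^{\pi s}$ as $s\to-\infty$, and $P_1U_1(0,y')=\frac2{\pi e}\cos(\pi y')$. For a zero of order one, \eqref{eq:tunnel} becomes
\[
\lambda_2^\eps-\lambda_1^\eps\sim\frac8{\pi e^2}\,(\partial_\nu u_0^+)^2\,\eps^2e^{-\pi/\eps}.
\]
The first eigenfunction of the unit disc has $(\partial_\nu u_0^+)^2=j_{0,1}^2/\pi$, which gives \eqref{eq:discs}.
\end{remark}

\begin{remark}\label{r:smooth}
We show that Theorem \ref{t:gaps} fails for smooth weights. Take two mirror symmetric cubes joined at the centres of two faces, with $\Sigma$ a ball, $p\equiv1$ and $\lambda_0$ the first eigenvalue. Let $u>0$ be the normalized first eigenfunction of $\Omega^\eps$.

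Now use the weight $1+b$, where $b=\zeta\,e^{-1/(1-x_1)}$ for $x_1<1$ and $b=0$ otherwise. Here $0\leq\zeta\leq1$ is a smooth cut-off function, supported in $\mathcal N\cap\{x_1>1/2\}$ and equal to $1$ near the right junction. The limit problem is unchanged. We mark the new eigenvalues and the new first eigenfunction with a tilde.

Impose a Neumann condition on $\{x_1=1/2\}$. By reflection and (F1), each half has exactly one eigenvalue below a fixed level slightly above $\lambda_0$. It equals $\lambda_1^\eps$ on the left and is at most $\lambda_1^\eps$ on the right. By bracketing and monotonicity, $\lambda_1^\eps\leq\tilde\lambda_2^\eps\leq\lambda_2^\eps$. Hence $\tilde\lambda_2^\eps=\lambda_1^\eps+O(e^{-\nu_1/\eps})$. The Rayleigh quotients give
\[
c\int bu^2\leq\lambda_1^\eps-\tilde\lambda_1^\eps\leq C\int b\tilde u^2 .
\]

A Harnack chain of $O(\eps^{-1/2})$ balls joins the centre of $D^+$ to a ball of radius $c\eps$ in the handle at $x_1=1-\sqrt\eps$. Therefore $\int bu^2\geq e^{-C/\sqrt\eps}$. On the other hand, $v(x_1)=\int_{\eps\Sigma}\tilde u^2\,dx'$ is bounded and satisfies $v''\geq\nu_1^2\eps^{-2}v$ on $(0,1)$. Hence $v\leq C(e^{-\nu_1x_1/\eps}+e^{-\nu_1(1-x_1)/\eps})$, and $\int b\tilde u^2\leq e^{-c/\sqrt\eps}$ for small $\eps$. We conclude that
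\[
e^{-C/\sqrt\eps}\leq\tilde\lambda_2^\eps-\tilde\lambda_1^\eps\leq e^{-c/\sqrt\eps},
\]
which is incompatible with both alternatives in Theorem \ref{t:gaps}.
\end{remark}

\end{document}
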